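# First passage lengths along weakly fractal curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the distribution of the length that an SLE$_\kappa$ trace covers before first reaching a semicircle, in the limit where its fractal dimension $d_f=1+\kappa/8$ approaches one. We prove that the relative fluctuation of this length equals $\kappa Q$, with an error $\kappa^{2-o(1)}$ in every $L^p$ norm, where $Q$ is an explicit quadratic functional of the driving noise. The relative variance is asymptotic to $(60-\pi^2)\kappa^2/2880$, and the skewness tends to a closed-form constant close to $1.03$. The limiting distribution has one exponential and one doubly exponential tail. We also treat outlets of other shapes and the arrival times of tracers carried along the curve.

## Introduction

A tracer that follows a rough crack travels farther than the straight distance $R$ between inlet and outlet. For a self-similar crack the length $\ell$ of the trip is of order $R^{d_f}$, and its variation among cracks spreads the arrival times. Zoia, Kantor and Kardar [1] modelled such cracks by the Schramm–Loewner evolution (SLE$_\kappa$) and simulated $\ell$ for a semicircular outlet. They reported a tail lighter than exponential, a variance that starts out quadratically in $\kappa$, and a skewness that peaks near $\kappa=1$. They left an analytic treatment open.

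The length of an SLE trace has since been defined rigorously [2–4], and its moments are finite [5]. The extreme tails are also understood. For whole-plane variants of SLE, Holden and Yuan [6] showed that $-\ln\mathrm P(\ell<x)$ is of order $x^{-1/(d_f-1)}$ at small $x$. Zhan [7] proved an upper tail bound $C\exp(-cx^{2/(2-d_f)})$, with optimal exponent, for the length inside a bounded region. This confirms the first observation of Ref. [1]. The constants in these estimates depend on $\kappa$ in an unspecified way, so they do not determine the width or the shape of the distribution. Large deviation theory at small $\kappa$ [8] concerns rare macroscopic shapes. To our knowledge, neither the variance nor the skewness of $\ell$ has been derived in any regime.

Here we obtain the entire distribution as $\kappa\to0$. The difficulty is that the trace is non-rectifiable for every $\kappa>0$, so the limit defining its length must be taken before the noise is made small. We handle this by writing the length as a stochastic integral whose integrand can be expanded in the noise.

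## SLE traces and their natural length

The trace $\gamma(t)$ grows from the origin of the upper half-plane. It is encoded by the conformal maps solving

$$\partial_tg_t(z)=\frac{2}{g_t(z)-W_t},\qquad g_0(z)=z,\qquad W_t=\epsilon B_t,\qquad \epsilon=\sqrt\kappa. \tag{1}$$

We take $\kappa\le1$ and use the same standard Brownian motion $B$ for all $\kappa$. With $f_t(w)=g_t^{-1}(w+W_t)$, the trace is the simple curve $\gamma(t)=\lim_{y\to0}f_t(iy)$ [9].

By length we mean a constant multiple of the $d_f$-dimensional Minkowski content [4]. This is the scaling limit of the number of steps for loop-erased walks and percolation interfaces [10]. It replaces the discretized estimator used in Ref. [1], whose convergence we do not study. Let $\mu(E)$ be the length that the trace spends in a set $E$.

Write points as $w=y(u+i)$ and put $a=8/\kappa-1$. Let $\nu$ be the probability measure proportional to $(1+u^2)^{-a/2}du$. Integration by parts gives

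$$a\int\frac{u^2}{1+u^2}\,d\nu=1,\qquad \int u^2d\nu=\frac1{a-3}. \tag{2}$$

With a suitable unit of length, the mean density $G$ of $\mu$ is given by $G(w)\,d^2w=y^{d_f-1}dy\,\nu(du)$. For the unit half-disc $\mathcal D$, Theorem 1.1 of Ref. [4] states that

$$M_t\equiv\langle\mu(\mathcal D)\mid\gamma[0,t]\rangle=\mu(\gamma[0,t]\cap\mathcal D)+\Psi_t,\qquad \Psi_t=\int_{\mathcal D}G_t(z)\,d^2z, \tag{3}$$

where $G_t(z)=|g_t'(z)|^{2-d_f}G(g_t(z)-W_t)$. Each $G_t(z)$ is a local martingale [2,9]. Itô's formula gives

$$dG_t(z)=\frac{\epsilon a\,u}{y(1+u^2)}\,G_t(z)\,dB_t,\qquad y(u+i)=g_t(z)-W_t. \tag{4}$$

The mean length inside the half-disc of radius $R$ is $M_0R^{d_f}$, where

$$M_0=d_f^{-1}\int(1+u^2)^{-d_f/2}d\nu=1+O(\kappa).$$

We denote by $\ell(R)$ the length up to the first passage at radius $R$. By scaling it suffices to study $\ell=\ell(1)$.

## Limiting distribution of first passage lengths

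Define

$$\Theta(r)=\frac1{r^2}\int_0^{r^2/4}\sqrt{r^2-4s}\,dB_s,\qquad q(r,s)=\frac{8s-r^2}{r^2\sqrt{r^2-4s}}, \tag{5}$$

with $q=0$ for $4s\ge r^2$. To first order, $\epsilon\Theta(r)$ is the polar angle of the trace at radius $r$, measured from the vertical. Its slope $\phi(r)=r\Theta'(r)=\int q(r,s)\,dB_s$ is a generalized Gaussian field. A smooth curve would have excess length $\frac\kappa2\int\phi^2dr$. This suggests the Wick-ordered integral $Q=\frac12\int_0^1{:}\phi^2{:}\,dr$, which we define by

$$Q=\int_0^{1/4}h_t\,dB_t,\qquad h_t=\int_{2\sqrt t}^1q(r,t)\,\phi_t(r)\,dr,\qquad \phi_t(r)=\int_0^tq(r,s)\,dB_s. \tag{6}$$

**Theorem.** *For every $1\le p<\infty$ there is a constant $C$ such that, for all sufficiently small $\kappa$,*

$$\Big\|\frac{\ell}{\langle\ell\rangle}-1-\kappa Q\Big\|_p\le C\kappa^2|\ln\kappa|^C, \tag{7}$$

*where $\|\cdot\|_p=\langle|\cdot|^p\rangle^{1/p}$. Up to relative errors $O(\kappa|\ln\kappa|^C)$, the variance and the skewness are*

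$$\frac{\operatorname{Var}\ell}{\langle\ell\rangle^2}=\frac{60-\pi^2}{2880}\,\kappa^2\approx0.01741\,\kappa^2, \tag{8}$$

$$\chi_3=12\sqrt5\;\frac{27\zeta(3)+13\pi^2-18\pi^2\ln2-24}{(60-\pi^2)^{3/2}}\approx1.030, \tag{9}$$

*where $\zeta$ is Riemann's zeta function.*

We prove Eq. (7) in the next section. Here we find the law of $Q$ and deduce Eqs. (8) and (9).

Put $A(x)=\operatorname{artanh}x$. For $r<r'$, an elementary integration gives $\int q(r,s)q(r',s)\,ds=K(r/r')$, with

$$K(x)=\frac{(x^2+x^{-2})A(x)-x-x^{-1}}4=\sum_{m\ \rm odd}c_mx^m,\qquad c_m=\frac{m}{2(m^2-4)}. \tag{10}$$

Since $|q|\le(r^2-4s)^{-1/2}$, the same integral with absolute values is at most $A(r/r')/2$. The symmetric kernel (10) therefore defines a positive Hilbert–Schmidt operator $\mathsf K=qq^*$ on $L^2(0,1)$. Let $\lambda_1\ge\lambda_2\ge\dots$ be its eigenvalues.

Equation (6) is half the double Wiener integral of the kernel $q^*q$, which has the same nonzero eigenvalues. Hence [11], with independent standard normal variables $N_j$,

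$$Q=\frac12\sum_j\lambda_j(N_j^2-1),\qquad \langle e^{-sQ}\rangle=\prod_j\frac{e^{s\lambda_j/2}}{\sqrt{1+s\lambda_j}}\quad(s>-1/\lambda_1). \tag{11}$$

The cumulants of order $n\ge2$ are $k_n=\frac12(n-1)!\operatorname{tr}\mathsf K^n$.

*Variance.* By homogeneity, $k_2=\frac12\int_0^1K^2dx$. We expand the square and take finite parts at $x=0$, where the divergences cancel. The integrals needed are

$$\int_0^1A^2dx=\frac{\pi^2}{12},\qquad \int_0^1(x^4+x^{-4})A^2dx=\frac{13\pi^2}{180},\qquad \int_0^1x^jA\,dx=\frac13,\ \frac12,\ \frac{\pi^2}8,\ -\frac12 \tag{12}$$

for $j=3,1,-1,-3$, respectively. They give $16\int_0^1K^2dx=2/3-\pi^2/90$, which is Eq. (8).

*Skewness.* Put $l=\ln2$ and $e_n=n\int_0^1(A-1)x^{n-1}dx$. Then $e_1=l-1$, $e_2=0$ and $e_{n+1}-e_{n-1}=1/n$. Partial fractions in Eq. (10) show that $J_n\equiv\int_0^1Kx^{n-1}dx$ equals $c_ne_n$ for $n\ge3$, while $J_2=(\pi^2-8)/32$. Ordering the three radii in $\operatorname{tr}\mathsf K^3$, we find

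$$k_3=2\int_0^1\!\!\int_0^1x'K(x)K(x')K(xx')\,dx\,dx'=2\sum_{m\ \rm odd}c_mJ_{m+1}J_{m+2}.$$

Separating the term $m=1$ gives $40k_3=\Sigma-(\pi^2/8-1)(l-1/2)$, where

$$\Sigma=\sum_{n=4,6,\dots}\Big(\frac1{n-3}-\frac1{n-2}-\frac1{n+2}+\frac1{n+3}\Big)e_ne_{n+1}.$$

Insert $e_ne_{n+1}=\sum_{j=3}^ne_j/j$ and sum over $n$ first. This splits $\Sigma$ into three series:

$$\begin{aligned}
&\sum_{j\ge3}(-1)^{j+1}\Big(\frac{2e_je_{j+1}}j-\frac{e_j}{j^2}\Big)=\frac{3\zeta(3)}{16}-\frac{\pi^2}{12}-l^2+3l-1,\\
&\sum_{j=4,6,\dots}\frac{e_j}j\Big(\frac1{j-3}-\frac1{j-2}+\frac1{j-1}-\frac1{j+1}\Big)=\frac{5\pi^2}{72}-\frac{11l}6+\frac23,\\
&\sum_{j=3,5,\dots}\frac{e_j}j\Big(\frac1{j-2}-\frac1{j-1}+\frac1{j+1}-\frac1{j+2}\Big)=\frac{\pi^2}{24}+l^2-\frac{13l}6+\frac23.
\end{aligned}$$

To evaluate them, set $E_j=e_j+1$. Summation by parts reduces the last two series to

$$\sum_{j\ \rm even}\frac{E_j}{j(j-1)}=\int_0^1A^2dx,\qquad \sum_{j\ \rm odd}\frac{E_j}{j(j+1)}=-\int_0^1\frac{A\ln(1-x^2)}{2x^2}dx=\frac{\pi^2}{24}+\frac{l^2}2.$$

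For the first series, the identity $E_j+E_{j+1}=l+\sum_{i\le j}1/i$ gives $\sum_{j\ge1}(-1)^{j+1}(E_j+E_{j+1})/j=\pi^2/12+l^2/2$. We also use

$$\begin{aligned}
\sum_{j\ge1}\frac{(-1)^{j+1}E_j}{j^2}&=\int_0^1\frac{A\ln(1+x)}x\,dx=\frac{7\zeta(3)}{16},\\
\sum_{j\ge1}\frac{(-1)^{j+1}E_jE_{j+1}}{j}&=-\int_0^1\frac{\ln(1+x)\ln(1-x)}{2x}\,dx=\frac{5\zeta(3)}{16}.
\end{aligned}$$

The last integral follows from $E_jE_{j+1}=\sum_{i\le j}E_i/i$ and $\sum_j E_jx^{j-1}=\ln[2/(1-x)]/(1-x^2)$, after integrating by parts and substituting $x\to(1-x)/(1+x)$. Altogether,

$$k_3=\frac{27\zeta(3)+13\pi^2-18\pi^2\ln2-24}{5760},$$

and $k_3/k_2^{3/2}$ is Eq. (9).

*Tails.* As $x\to\infty$,

$$\ln\mathrm P(Q>x)\sim-x/\lambda_1,\qquad ce^{8x}\le-\ln\mathrm P(Q<-x)\le Ce^{8x}. \tag{13}$$

The bounds $k_3/(2k_2)\le\lambda_1\le k_3^{1/3}$ place $\lambda_1$ between $0.067$ and $0.134$. The right tail follows from Chernoff's bound and, in the other direction, from the term $j=1$ of Eq. (11).

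For the left tail, Eqs. (5) and (10) show that the kernel of $\mathsf K$ equals

$$\frac14\ln\Big|\frac{r+r'}{r-r'}\Big|-4\langle\Theta(r)\Theta(r')\rangle.$$

The second term is trace class. The logarithm is the Dirichlet Green function of the half-plane $\operatorname{Re}z>0$. It exceeds the Green function of the strip $0<\operatorname{Re}z<1$ by a continuous positive semidefinite kernel, whose diagonal $\ln(\pi r/\sin\pi r)$ is integrable.

On $(0,1)$ the strip kernel is $\sum_j(2/j)\sin(\pi jr)\sin(\pi jr')$. Lidskii's inequality [12] therefore gives $\sum_j|\lambda_j-1/(4j)|<\infty$. It follows that $\ln\langle e^{-sQ}\rangle=\frac s8\ln s+O(s)$ at large $s$. Chernoff's bound with $s=ce^{8x}$ and $c$ small gives one half of the estimate.

Conversely, the event that $N_j^2\le j/n$ for all $j\le n$ has probability at least $e^{-Cn}$. Given this event, Chebyshev's inequality shows that $Q\le C-\frac18\ln n$ with probability at least $1/2$. This gives the other half.

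Such tails are familiar from the Gumbel law that Antal et al. [13] found for the roughness of periodic $1/f$ noise, which is also the integrated square of a logarithmically correlated signal.

By Eq. (11), $Q$ has a bounded density. Fix $\alpha>0$. By Eq. (7) and Markov's inequality, $(\ell/\langle\ell\rangle-1)/\kappa$ is within $\kappa^{1-\alpha}$ of $Q$, except with probability smaller than any power of $\kappa$. The two distribution functions thus differ uniformly by $O(\kappa^{1-\alpha})$. The tails (13) also hold for the rescaled length as $\kappa\to0$ and $x\to\infty$, provided the probabilities stay above a fixed power of $\kappa$.

## Weak-noise expansion of the Loewner flow

We now prove Eq. (7). Fix $p\ge4$ and set

$$L=\ln^2\kappa,\qquad\delta=e^{-L},\qquad\eta=\epsilon L.$$

A quantity is *negligible* if it is smaller than every power of $\kappa$. We write $\tilde O(x)$ for a bound $CL^Cx$. Constants may depend on $p$, but not on $\kappa,t,y,u$.

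Let $\mathcal G$ be the event that $|W_t-W_s|\le\eta\sqrt{\delta^2+|t-s|}$ for all $s,t\le1$. A union bound on a grid of mesh $\delta^2$ gives $\mathrm P(\mathcal G^c)\le C\delta^{-4}e^{-cL^2}$, which is negligible. By Hölder's inequality, such an event can be discarded for any quantity with bounded moments.

For processes we use the norm $[H]_p=\|(\int_0^1H_t^2dt)^{1/2}\|_p$, which is at most $(\int_0^1\langle|H_t|^p\rangle dt)^{1/p}$. The Burkholder–Davis–Gundy inequality gives $\|\int_0^1H\,dB\|_p\le C[H]_p$.

*A uniform moment bound.* We use the reverse flow, as in Refs. [2,9]. Fix $t$ and put $V_s=W_t-W_{t-s}$. Then $f_t(w)=Z_t$, where $dZ=-2\,ds/Z+dV$ and $Z_0=w$. Write $Z=X+iY$ and

$$U=X/Y,\qquad S=\frac{U^2}{1+U^2},\qquad\sigma=\ln(Y/y),\qquad Z'=\partial_wZ.$$

The flow satisfies

$$\begin{gathered}
d(XY)=Y\,dV,\qquad d(Y^2)=4(1-S)\,ds,\\
d\ln|Z'|=(2S-1)\,d\sigma,\qquad d\arg Z'=-\frac{2U\,d\sigma}{1+U^2}.
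\end{gathered} \tag{14}$$

For each $t$, the process $V$ is a Brownian motion of variance $\kappa$. In the time $\sigma$, we have $dU=-2U\,d\sigma+\sqrt{\kappa(1+U^2)/2}\,d\tilde B$, with $\tilde B$ a standard Brownian motion. For $n\ge4$ and $\kappa\le1/n$, the relative drift of $|Z'|^n(1+U^2)^{n/2}$ is

$$-n+\frac{\kappa n}4\,[1+(n-2)S]\le-3.$$

Its mean is therefore at most $e^{-3\sigma}(1+u^2)^{n/2}$. Since $ds=\frac12y^2e^{2\sigma}(1+U^2)\,d\sigma$, we obtain

$$\int_0^\infty\langle|f_t'(w)|^n\rangle\,dt\le\tfrac12y^2(1+u^2)^{n/2}. \tag{15}$$

*The length as a stochastic integral.* Integrate the coefficient of $dB_t$ in Eq. (4) over $\mathcal D$, and substitute $z=f_t(w)$. Because $\operatorname{Im}f_t(w)\ge y$, the result is

$$H_t=\epsilon a\int\frac{u\,F_t(u)}{1+u^2}\,\nu(du),\qquad F_t(u)=\int_0^1y^{d_f-2}|f_t'(w)|^{d_f}\mathbf 1_{\{|f_t(w)|<1\}}\,dy. \tag{16}$$

Equation (15) with $n=pd_f$ gives $[\,|f'(w)|^{d_f}]_p\le y^{2/p}(1+u^2)$. Hence $[F(u)]_p\le C(1+u^2)$, and the range $y<\delta$ contributes at most $C\delta^{2/p}(1+u^2)$.

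By Eq. (2), $\epsilon a\int|u|\,d\nu\le C$. Thus $[H]_p\le C$, even with absolute values inside the integral. Moreover, $\int_{|u|>\eta}(1+u^2)\,d\nu$ is negligible, because $a\eta^2\sim8L^2$. If $\hat F$ and $\hat H$ denote the parts of Eq. (16) with $y\ge\delta$ and $|u|\le\eta$, then $[H-\hat H]_p$ is negligible.

We claim that, for $t\le1$,

$$M_t=M_0+\int_0^tH_s\,dB_s. \tag{17}$$

Call the right side $\tilde M_t$. Adapting the truncation of Ref. [3], stop $G_t(z)$ at the first time $T_k(z)$ when it reaches $kG(z)$. The stochastic Fubini theorem applies to these bounded martingales. As $k\to\infty$, their integral over $\mathcal D$ tends to $\tilde M_t$ in $L^2$, by dominated convergence and the bound just proved.

Points with $T_k(z)>t$ contribute an amount that increases to $\Psi_t$. The remaining points contribute a nondecreasing function of $t$. So $\tilde M_t-\Psi_t$ is nondecreasing along rational times, as is $M_t-\Psi_t$. The continuous martingale $M-\tilde M$ therefore has finite variation, and it vanishes.

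Comparison of half-plane capacities shows that the trace leaves $\mathcal D$ by $t=1/2$. Hence $\ell\le M_1$, and Eq. (17) bounds the moments of both, uniformly in small $\kappa$.

*Expansion of the map.* We work on $\mathcal G$, with $t\le1$ and $w$ in the cone $\delta\le y\le3$, $|u|\le3\eta$. Put $\rho_s=\sqrt{y^2+4s}$ and $r=\rho_t$, so that $|V|\le\eta\rho$. Integrals against $dV$ are evaluated by parts.

We first show that the flow stays in a narrow cone, as it does for drivers of small Hölder norm [14]. As long as $|U|\le1$, Eq. (14) gives $Y\ge\rho/\sqrt2$. The identity

$$XY=uy^2+VY-\int V\,dY$$

then yields $|U|\le|u|+3\eta$. By continuity this bound holds at all times. Consequently $Y/\rho$ and $dY/d\rho$ are both $1+O(\eta^2)$, and

$$U_s=\frac1{\rho_s^2}\Big(uy^2+\int_0^s\rho\,dV\Big)+O(\eta^3),\qquad|f_t(w)|^2=r^2[1+O(\eta^2)]. \tag{18}$$

Let $\psi=\arg(wf_t'/f_t)=\arg Z_t'+\arctan U_t-\arctan u$. Insert Eq. (18) in Eq. (14) and use $\int d\rho/\rho=O(L)$. This gives

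$$\psi=-\epsilon\varphi-2u\Big(1-\frac{y^2}{r^2}\Big)+\tilde O(\epsilon^3),\qquad \epsilon\varphi(y)=\int_0^t\Big(\frac1\rho-\frac{2\rho}{r^2}\Big)dV. \tag{19}$$

Reversing time shows that $\varphi(y)=\phi_t(r)$. On $\mathcal G$ it is $\tilde O(1)$. Since $y\partial_y\ln|f_t|=\operatorname{Re}(wf_t'/f_t)>0$, the modulus $|f_t|$ increases along every ray of the cone.

Equation (14) also gives $\ln|f_t'|=\ln(y/Y_t)+2\int S\,d\sigma$ and $Y_t^2=r^2-4\int S\,ds$. Therefore

$$\ln|f_t'(w)|=\ln\frac yr+\int_y^rU^2\Big(\frac\rho{r^2}+\frac2\rho\Big)d\rho+\tilde O(\kappa^2). \tag{20}$$

The integral is $\tilde O(\kappa)$. By Eq. (18), its part odd in $u$ is $ub+\tilde O(\kappa^2)$, where

$$b=y^2\int_0^t\Big(\frac1{\rho^3}+\frac1{r^2\rho}-\frac{2\rho}{r^4}\Big)dV=-\epsilon\Big(y\,\partial_y\varphi+\frac{y^2}{r^2}\varphi\Big). \tag{21}$$

The second equality follows by differentiating the kernel in Eq. (19) at fixed $t$. The first shows that $b=\tilde O(\epsilon)$, and hence that $y\partial_y\varphi=\tilde O(1)$.

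*Expansion of the integrand.* For $|u|\le\eta$, the integral defining $\hat F_t(u)$ runs over $\delta\le y\le y_u$. Here $y_u$ solves $|f_t(y_u(u+i))|=1$, or equals $\delta$ if there is no solution above $\delta$. Where $y_u>\delta$, implicit differentiation gives

$$\partial_u\ln y_u=-\frac{u+\tan\psi}{1+u^2}.$$

In all cases, therefore, $y_u=y_0[1+\tilde O(\kappa)]$.

Suppose first that $y_0>2\delta$. Integrating the last equation with the help of Eq. (19), we get

$$y_u-y_{-u}=2u\epsilon\,y_0\varphi(y_0)+y_0\tilde O(\kappa^2).$$

By Eq. (20), the integrand of $\hat F_t$ is $r^{-1}[1+\tilde O(\kappa)]$, and its odd part is $r^{-1}[ub+\tilde O(\kappa^2)]$. Adding the contributions of the integrand and of the endpoint gives

$$\frac{\hat F_t(u)-\hat F_t(-u)}2=u\Big[\int_\delta^{y_0}\frac br\,dy+\frac{\epsilon y\varphi}r\Big|_{y=y_0}\Big]+\tilde O(\kappa^2).$$

Only this odd part contributes to Eq. (16). Equation (21) implies

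$$\frac br+\epsilon\,\partial_y\Big(\frac{y\varphi}r\Big)=\epsilon\varphi\,\frac{r^2-2y^2}{r^3}.$$

Using Eq. (2) for the integral over $u$, we obtain

$$\hat H_t=\kappa\int_\delta^{y_0}\varphi\,\frac{r^2-2y^2}{r^3}\,dy+\tilde O\Big(\kappa^2+\frac{\delta}{\sqrt{\delta^2+t}}\Big). \tag{22}$$

The last error comes from the endpoint $y=\delta$ and is negligible in $L^2(dt)$. If $y_0\le2\delta$, Eq. (18) gives $r\ge1/2$. Then $\hat H_t$ and the integral are both $\tilde O(\delta)$, so Eq. (22) still holds.

Now $q(r,t)\,dr=(r^2-2y^2)r^{-3}dy$. Thus $h_t$, extended by zero for $t>1/4$, is the integral in Eq. (22) taken from $0$ to $\sqrt{(1-4t)_+}$. It remains to compare the limits of integration.

For the lower limit, $\langle\varphi^2\rangle\le\frac12\ln(r/y)$. The integrand of $h$ at fixed $y$ therefore has $[\,\cdot\,]_p$ norm at most $C\ln(2/y)$. So $[h]_p$ is finite, and the range $y<\delta$ is negligible.

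For the upper limit, put $\bar y=\max(\delta,\sqrt{(1-4t)_+})$. Equation (18) gives $|y_0^2-\bar y^2|\le C\eta^2$, and $y_0=\bar y=\delta$ once $4t>1+C\eta^2$. Hence

$$|y_0-\bar y|\le\frac{C\eta^2}{\sqrt{\eta^2+|1-4t|}},$$

which is $\tilde O(\kappa)$ in $L^2(dt)$. Between $y_0$ and $\bar y$ we have $r\ge1/2$, so the integrand is $\tilde O(1)$. We conclude that $[H-\kappa h]_p=\tilde O(\kappa^2)$. By Eq. (17),

$$\|M_1-M_0-\kappa Q\|_p=\tilde O(\kappa^2). \tag{23}$$

*Returns after the first passage.* To replace $M_1$ by $\ell$, we must control the tip below the cutoff $\delta$. We adapt the distortion argument of Ref. [9].

For $y\le\delta$, let $\Omega_y=1+y^{-1}\sup|W_t-W_{t'}|$, with the supremum over $t,t'\le2$ such that $|t-t'|\le y^2$. Each moment of $\Omega_y$ is bounded by a power of $|\ln y|$.

For $s\le y^2$ we have $f_{t+s}(iy)=f_t(Z_s)$, where the reverse flow starts from $iy$ at time $t+s$. By Eq. (14),

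$$y\le Y_s\le\sqrt5\,y,\qquad |X_s|\le2y\Omega_y,\qquad |Z_s'|\ge1/\sqrt5.$$

Koebe's distortion theorem gives $|f_t'(iy)|\le C\Omega_y^C|f_{t+s}'(iy)|$. Averaging the fourth power over $s$ yields

$$\sup_{t\le1}|f_t'(iy)|^4\le C\Omega_y^C\,y^{-2}\int_0^\infty|f_t'(iy)|^4dt.$$

By Eq. (15) and Hölder's inequality, $\langle\sup_{t\le1}|f_t'(iy)|\rangle\le C|\ln y|^C$. Integrate over $y<\delta$ and apply Markov's inequality. Except with negligible probability,

$$\sup_{t\le1}|\gamma(t)-f_t(i\delta)|\le\sqrt\delta. \tag{24}$$

We add this condition to $\mathcal G$.

On $\mathcal G$, for $t<t'\le1$, we have $f_{t'}(i\delta)=f_t(w)$ for some $w$ in the cone. Monotonicity along rays and the bound $|f_t'|\le2$ from Eq. (20) give $|f_t(w)|\ge|f_t(i\delta)|-\delta$. Hence

$$|\gamma(t')|\ge|\gamma(t)|-3\sqrt\delta. \tag{25}$$

All returns to $\mathcal D$ before time $1$ thus lie in the shell $1-3\sqrt\delta\le|z|<1$. The mean length in this shell is $O(\sqrt\delta)$.

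It remains to bound $\Psi_1$. We have $\Psi_t\le\int F_t\,d\nu$, and Eq. (18) shows that $\hat F_t=0$ on $\mathcal G$ for $t\ge1/2$. Since $\langle\Psi_t\rangle$ is nonincreasing, $\langle\Psi_1\rangle\le2\int_{1/2}^1\langle\Psi_t\rangle\,dt$ is negligible.

The nonnegative variable $M_1-\ell$ therefore has negligible mean and bounded moments. By interpolation it is negligible in $L^p$. Together with Eq. (23) and $M_0=1+O(\kappa)$, this proves Eq. (7). ∎

## Application to outlets and tracer transport

The quadratic growth of the variance depends on the shape of the outlet. Let the outlet be $r=\varrho(\theta)$, where $\varrho$ is smooth and positive on $[-\pi/2,\pi/2]$ and $\varrho(0)=1$. Let $\ell_\varrho$ be the first passage length, and put $\Delta=\ell_\varrho/\langle\ell_\varrho\rangle-1$. Write $\Theta=\Theta(1)$, a Gaussian variable of variance $1/8$, and $\beta=\varrho''(0)$. Then, in every $L^p$,

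$$\begin{aligned}
\Delta/\sqrt\kappa&\to\varrho'(0)\,\Theta&&\text{if }\varrho'(0)\ne0,\\
\Delta/\kappa&\to Q+\tfrac\beta2\big(\Theta^2-\tfrac18\big)&&\text{if }\varrho'(0)=0.
\end{aligned} \tag{26}$$

To prove this, we may work on $\mathcal G$, because $\ell_\varrho\le\ell(\max\varrho)$. Equations (18) and (24) give $|\gamma(t)|=2\sqrt t+O(\eta^2)$ and $\operatorname{Re}\gamma(t)=O(\eta)$. The outlet is therefore reached at a time $t=1/4+O(\eta)$. By the same equations and the definition of $\mathcal G$, the exit angle is

$$\theta_*=\frac1{4t}\int_0^t\frac{W_{t-s}}{\sqrt s}\,ds+O(\eta^3)=\epsilon\Theta+O(\eta^{3/2}).$$

With $R_*=\varrho(\theta_*)$, Eq. (25) gives $\ell(R_*)\le\ell_\varrho\le\ell(R_*+4\sqrt\delta)$.

For a fixed $R$ with $|R-1|\le C\eta$, scaling the result of the last section gives

$$\ell(R)=M_0R^{d_f}+\kappa R^{d_f-1}Q_R+\tilde O(\kappa^2)\ \text{ in }L^p,\qquad Q_R=\tfrac12\int_0^R{:}\phi^2{:}\,dr.$$

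The function $K$ is square integrable, and all $L^p$ norms of quadratic Gaussian functionals are equivalent [11]. Hence $\|Q_R-Q\|_p\le C|R-1|^{1/2}$, and $\ell(R)-\ell-(R-1)=\tilde O(\kappa^{5/4})$ in $L^p$.

Taking the maximum over a grid of mesh $\kappa^2$ costs a factor of at most $\kappa^{-2/p}$, and $\ell(R)$ is monotone between grid points. Choosing $p>8$, we find $\ell_\varrho=\ell+\varrho(\theta_*)-1+o(\kappa)$ in $L^p$. Taylor expansion of $\varrho$ now gives Eq. (26).

An oblique outlet thus gives a Gaussian law with variance asymptotic to $\kappa\varrho'(0)^2/8$. At normal incidence, we use Eq. (12) and

$$\langle\phi(r)\Theta\rangle=\tfrac18\big[(r^{-2}-r^2)A(r)+r-r^{-1}\big],\qquad \operatorname{Cov}(Q,\Theta^2)=\int_0^1\langle\phi(r)\Theta\rangle^2dr,$$

to obtain

$$\lim_{\kappa\to0}\frac{\langle\Delta^2\rangle}{\kappa^2}=\frac{60-\pi^2}{2880}+\frac{7\pi^2-60}{2880}\,\beta+\frac{\beta^2}{128}. \tag{27}$$

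A locally flat outlet has $\beta=1$, and the coefficient is $\pi^2/480+1/128$.

We finally return to the semicircle and the transport model of Ref. [1]. A tracer moves along the curve with drift $v$ and diffusivity $D$, is reflected at the inlet, and exits at time $\tau$. Let $\mathrm{Pe}=v\langle\ell\rangle/D$, and choose units with $v=\langle\ell\rangle=1$. Then

$$\ell=\tau+\sqrt{2/\mathrm{Pe}}\,B'_\tau+\mathcal R,$$

where $B'$ is a Brownian motion independent of the curve. The reflection term $\mathcal R$ is bounded by an exponential variable of mean $1/\mathrm{Pe}$.

Suppose that $\kappa^2\mathrm{Pe}\to P\in(0,\infty]$. The time $\tau$ is at most the passage time without reflection, so its moments are bounded. It follows that $\tau\to1$ and $B'_\tau\to B'_1$ in every $L^p$. Equation (7) then gives

$$\frac1\kappa\Big(\frac{v\tau}{\langle\ell\rangle}-1\Big)\to Q+\sqrt{2/P}\,N, \tag{28}$$

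where $N=-B'_1$ is a standard normal variable independent of $Q$. The skewness of the arrival times tends to $k_3/(k_2+2/P)^{3/2}$. The geometry of the cracks dominates their spread once $\mathrm{Pe}$ exceeds $2/(k_2\kappa^2)\approx1.8/(d_f-1)^2$.

## Conclusions

We have obtained the full first passage length distribution of SLE as $d_f\to1$. This proves the quadratic law for the variance observed in Ref. [1], gives its coefficient, and shows that it requires normal incidence on the outlet. The skewness remains of order one however straight the curve becomes.

The faster-than-exponential tail proposed in Ref. [1] as an experimental signature is present at every fixed $\kappa$ [7]. For nearly straight cracks, however, the decay is exponential down to probabilities of any fixed power of $\kappa$. In that regime Eqs. (8) and (9) give a more accessible test of the model.

Our results are asymptotic in $\kappa$. They do not establish the maximum of the skewness reported near $\kappa=1$.
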